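\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Prism}{\boldsymbol{\Delta}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\can}{\mathrm{can}}
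\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}

\title{Exact bounds for vanishing of top-degree syntomic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R$ be a noetherian ring of $p$-dimension at most $d$, such as a finite local ring of embedding dimension $d$ or a smooth $\Z_p$-algebra of relative dimension $d-1$. Its syntomic cohomology lies in degrees $\leq d+1$. For $j\geq1$ we prove that
\[H^{d+1}(\Z_p(j+d)(R/p^n))\cong H^{d+1}(\Z_p(j+d)(R))/p^t,\]
where $t$ is explicit and depends only on $p$, $n$ and $j$. There are also ramified and non-noetherian versions. In particular this group vanishes for $j>(p-1)p^{n-2}$, and the bound is sharp in every dimension. The case $R=\Z_p$ contains the theorem of Krause and Senger on the even $K$-groups of $\Z/p^n$.

The proof uses a trace map from a semiperfectoid cover to reduce to $d=0$, where we compute in a prismatic envelope.
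\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a prime $p$. Antieau, Krause and Nikolaus \cite[Theorem 1.4]{AKN} showed that the even $K$-groups of $\cO_K/\varpi^n$ vanish in large degrees, where $K$ is a finite extension of $\Q_p$ with uniformizer $\varpi$. For $K=\Q_p$, Krause and Senger found the exact range:

\begin{thm}[{\cite[Theorem 1.2]{KS}}]\label{thm:KS}
For $j\geq 1$, the group $K_{2j}(\Z/p^n)$ is nonzero exactly when $j$ is a multiple of $p-1$ and $j\leq(p-1)p^{n-2}$.
\end{thm}

This group is $H^2(\Z_p(j+1)(\Z/p^n))$, the top cohomology group of a syntomic complex. We show that the same bound $(p-1)p^{n-2}$ holds for rings of every dimension, singular or not, and that it comes from a formula for the top cohomology group itself. Throughout, $\Z_p(i)(R)$ is the syntomic complex of the derived $p$-completion of $R$.

The relevant dimension is the following. Given units $x_1,\dots,x_d$ of a ring $R$, put
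\[R_\infty=R\otimes_{\Z[x_1,\dots,x_d]}\Z[x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}].\]
If $R$ is local of residue characteristic $p$, we call these units a \emph{frame} when the Frobenius of $R_\infty/p$ is surjective and $p$ is a unit multiple of a $p$th power in $R_\infty$. For any commutative ring, we write $\dim_pR\leq d$ if $R_\fm$ has a frame with $d$ elements for each maximal ideal $\fm\ni p$. Semiperfectoid rings have $\dim_p=0$. If $R$ is noetherian and $R/p$ is $F$-finite, then by Lemma \ref{lem:frame}
\[\dim_pR\leq\sup_{\fm\ni p}\bigl(\dim_{k(\fm)}\fm/\fm^2+\log_p[k(\fm):k(\fm)^p]\bigr).\]
For $j\geq1$, set
\[\kappa(j)=\sum_{k\geq1}\min(1,j/p^k).\]

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring with $\dim_pR\leq d$, and suppose that $p=u\varpi^e$ with $u\in R^\times$, $\varpi\in R$ and $e\geq1$. Let $j,n\geq1$ and
\[t=\max\bigl(0,\lfloor n/e-\kappa(j)\rfloor\bigr).\]
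Then $\Z_p(j+d)(R)$ lies in degrees $\leq d+1$, and reduction modulo $\varpi^n$ induces a surjection
\[H^{d+1}(\Z_p(j+d)(R))/p^t\longrightarrow H^{d+1}(\Z_p(j+d)(R/\varpi^n)).\]
It is an isomorphism if $R$ is noetherian, or if $n/e-\kappa(j)$ is not an integer.
\end{thm}

One may always take $\varpi=p$. The function $\kappa$ is strictly increasing and $\kappa((p-1)p^{c-1})=c$ for $c\geq1$. So in this case $t>0$ exactly when $j\leq(p-1)p^{n-2}$.

Our main tool compares the top cohomology of $R$ with $H^1$ of $R_\infty$, whose completion is semiperfectoid.

\begin{thm}\label{thm:trace}
Let $R$ be a local ring with a frame $x_1,\dots,x_d$, and let $R'$ be any quotient ring of $R$. For every $j$ there is a pushout square of abelian groups
\[
\begin{tikzcd}
H^1(\Z_p(j)(R_\infty))\rar{\tr}\dar & H^{d+1}(\Z_p(j+d)(R))\dar\\
H^1(\Z_p(j)(R'_\infty))\rar{\tr} & H^{d+1}(\Z_p(j+d)(R'))
\end{tikzcd}
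\]
in which all four maps are surjective.
\end{thm}

We construct the trace in Section \ref{sec:trace} from a norm-compatible system of units, in the manner of Soul\'e \cite{Soule}, and prove Theorem \ref{thm:trace} in Section \ref{sec:surj}. The case $d=0$ is computed in Section \ref{sec:zero}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:final}.

Besides Theorem \ref{thm:KS}, several special cases were known. For $R=\cO_K$ and $j=1$, Theorem \ref{thm:main} amounts to the formula of Dennis and Stein \cite{DS} for $K_2(\cO_K/\varpi^n)$. Surjectivity for $\Z_p\to\Z/p^n$ is due to Hahn, Levy and Senger \cite{HLS}. For $d=0$, Bhatt and Scholze \cite[Corollary 14.3]{BS} proved surjectivity for certain quotients of perfectoid rings. The Frobenius iteration in Section \ref{sec:zero} follows those of \cite{AKN,KS}, and the retraction used there is in the spirit of the crystallinity theorem of \cite{HLS}. We do not use the results of \cite{KS} or \cite{HLS}.

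We end the introduction with two corollaries. The first evaluates the formula for regular rings. For a field $K$ of characteristic $0$, let $w_j(K)$ be the order of $H^0(K,\Q_p/\Z_p(j))$.

\begin{cor}\label{cor:regular}
Keep the notation of Theorem \ref{thm:main}.
\begin{enumerate}
\item If $R$ is regular, $p$-complete and $p$-torsion free, and $j\geq2$, then
\[H^{d+1}(\Z_p(j+d)(R/\varpi^n))\cong H^{d+1}_{\mathrm{\acute et}}(R[1/p],\mu_{p^t}^{\otimes(j+d)}).\]
\item Let $K$ be a $d$-dimensional local field of characteristic $0$ whose first residue field has characteristic $p$. For all $j\geq1$, the group $H^{d+1}(\Z_p(j+d)(\cO_K/\varpi^n))$ is cyclic of order $\min(p^t,w_j(K))$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $i=j+d$, and let $\iota$ be the inclusion of $\operatorname{Spec}R[1/p]$. By \cite[Theorem 1.8]{BM}, the cofiber of $\Z/p^t(i)\to R\iota_*\mu_{p^t}^{\otimes i}$ on the \'etale site of $R$ lies in degrees $\geq i$, and its $i$th cohomology sheaf is a quotient of $R^i\iota_*\mu_{p^t}^{\otimes i}$. So the map on $H^{d+1}$ is bijective for $j\geq2$, which gives (1). For $j=1$ it is injective, and its image contains every class that vanishes \'etale locally on $\operatorname{Spec}R$. In (2) every class does, since the maximal unramified extension of $K$ has $p$-cohomological dimension $d$ \cite{Kato82}. Finally, $H^{d+1}(K,\mu_{p^t}^{\otimes i})$ is dual to $H^0(K,\mu_{p^t}^{\otimes(-j)})$ by \cite{Kato80,DW}.
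\end{proof}

For $d=1$ the group in (2) is $K_{2j}(\cO_K/\varpi^n)$ by \cite[Corollary 2.16]{AKN}. Since $w_j(\Q_p)>1$ exactly when $p-1$ divides $j$, this recovers Theorem \ref{thm:KS}. The second corollary says that the bound is exact in every dimension.

\begin{cor}\label{cor:sharp}
Let $d\geq0$, $j,n\geq1$ and $t=\max(0,\lfloor n-\kappa(j)\rfloor)$. As $R$ ranges over the $\Z/p^n$-algebras with $\dim_pR\leq d$, the largest exponent of $H^{d+1}(\Z_p(j+d)(R))$ is $p^t$. For $d\geq1$ it is attained by a finite local ring. In particular, these groups all vanish if and only if $j>(p-1)p^{n-2}$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:main} with $\varpi=p$. For the lower bound, assume $t\geq1$ and first let $d\geq1$. Put $i=j+d$, let $\varpi_K$ be a uniformizer of $K=\Q_p(\zeta_{p^t})$, and consider the regular ring
\[A=\cO_K[[z_1,\dots,z_d]]/(\varpi_K-z_1\cdots z_d).\]
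Let $\chi$ be an unramified character of order $p^t$ of the Galois group of $K$. The class $\chi\cup\{\varpi_K,z_2,\dots,z_d\}$ on $A[1/p]$ has order $p^t$, because it maps to a generator of the top cohomology of the $d$-dimensional local field $K\{\{z_2\}\}\cdots\{\{z_d\}\}$ \cite{Kato80}. It vanishes \'etale locally on $\operatorname{Spec}A$. By the previous proof, its twist by $\zeta_{p^t}^{\otimes j}$ comes from an element of order $p^t$ in $H^{d+1}(\Z/p^t(i)(A))$.

Let $A_N=A/(z_1^N,\dots,z_d^N)$. The complex $L_{A/\Z}/p$ is perfect and the pro-system $\{L_{A_N/A}\}$ is zero. By (R1) and (R3) below, $\Z/p^t(i)(A)$ is therefore the limit of the complexes $\Z/p^t(i)(A_N)$, and these have finite cohomology groups. So our element still has order $p^t$ over $A_N$ for large $N$. By Theorem \ref{thm:main} we may take $R=A_N/p^n$. For $d=0$, take $R_\infty$ for the ring $R$ found when $d=1$, and use that the trace is surjective.
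\end{proof}

For example, $\TC_{2j-1}(S;\Z_p)=0$ for every quasiregular semiperfectoid $\Z/p^n$-algebra $S$ and every $j>(p-1)p^{n-2}$. In this range the odd vanishing theorem \cite[Section 14]{BS} thus holds without passing to a cover.

\begin{rmk}
The condition in the last sentence of Theorem \ref{thm:main} cannot be dropped. Take $R=\Z_p[\zeta_{p^\infty}]^\wedge_p$, $d=0$, $j=1$, $\varpi=\zeta_p-1$ and $n=p$, so that $t=1$. The source of the map is $R^\times/(R^\times)^p$. Its kernel contains a unit in $1+\varpi^pR$ whose $p$th root generates the unramified extension of degree $p$.
\end{rmk}

\section{Syntomic cohomology computations}
\subsection{Recollections on syntomic cohomology}
All spectra and complexes, and their tensor products and colimits, are implicitly $p$-completed. We call a ring quasisyntomic, or quasiregular semiperfectoid (qrsp), if it has bounded $p$-power torsion and its completion has this property. We write $\Prism_R\{i\}$ for twisted absolute prismatic cohomology, $I$ for its prismatic ideal, $\overline\Prism=\Prism/I$, and $\rN^a$ for the graded pieces of the Nygaard filtration $\rN^{\geq a}$. Cyclotomic spectra are as in \cite{NS}. We use the following facts.

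\begin{enumerate}
\item[(R1)] For an animated ring $R$, the complex $\Z_p(i)(R)$ is the fiber of $\can-\varphi\colon\rN^{\geq i}\Prism_R\{i\}\to\Prism_R\{i\}$, with or without Nygaard completion. It is zero for $i<0$. Both $\Z_p(i)$ and $\rN^a\Prism$ commute with sifted colimits and satisfy quasisyntomic descent. The $R$-module $\rN^a\Prism_R/p$ has a natural finite filtration by shifts of the $(\wedge^bL_{R/\Z})/p$. See \cite[Sections 5.5 and 7.4]{BL} and \cite[Section 5]{AMMN}.
\item[(R2)] If $S$ is $p$-torsion free and qrsp, then $\THH(S)$ is even and $\pi_{2i}\THH(S)=\rN^i\Prism_S$ is $p$-torsion free. The groups $\pi_{2i}$ of $\THH(S)^{hS^1}$, $\THH(S)^{tS^1}$ and $\THH(S)^{tC_p}$ are the Nygaard completions of $\rN^{\geq i}\Prism_S\{i\}$, $\Prism_S\{i\}$ and $\overline\Prism_S\{i\}$. If $S$ is perfectoid, then $\varphi\colon\THH(S)\to\THH(S)^{tC_p}$ is a connective cover. See \cite[Sections 6 and 7]{BMS2} and \cite[Section 13]{BS}.
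\item[(R3)] Fix $i$ and $m$. For $L$ large, independently of $R$, the map $\can-\varphi$ descends to the quotients by $(p^m,\rN^{\geq L})$, and its fiber there is $\Z/p^m(i)(R)$. For $m=1$ see \cite[Lemma 7.22]{BMS2} and \cite[Section 5]{AMMN}. The proof works for any $m$, since $\varphi$ carries $\rN^{\geq L}\Prism\{i\}$ into $I^{L-i}\Prism\{i\}$ and $I\subset(p)+\rN^{\geq p}\Prism$.
\item[(R4)] There is a class $v_1\in H^0(\F_p(p-1)(\Z_p))$ that generates $I\Prism_S\{p-1\}/p$ for every $S$ as in (R2) \cite[Section 2]{BM}.
\item[(R5)] A $p$-torsion free filtered colimit $A$ of regular rings is $F$-smooth \cite[Section 4]{BM}. In particular $\overline\Prism_A\{i\}$ is Nygaard complete, and the fiber of $\varphi\colon\rN^i\Prism_A/p\to\overline\Prism_A\{i\}/p$ lies in degrees $\geq i+2$.
\item[(R6)] The group $H^{d+1}(\F_p(d)(R))$ is the cokernel $\tilde\nu^d(R/p)$ of $1-C^{-1}\colon\Omega^d_{R/p}\to\Omega^d_{R/p}/\mathrm d\Omega^{d-1}_{R/p}$. It is unchanged on dividing by a nilpotent ideal \cite[Section 5]{AMMN}.
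\end{enumerate}

\subsection{Frames and models}

\begin{lem}\label{lem:frame}
Let $(R,\fm,k)$ be a noetherian local ring with $p\in\fm$ and $R/p$ $F$-finite. Then $R$ has a frame with $\dim_k\fm/\fm^2+\log_p[k:k^p]$ elements.
\end{lem}

\begin{proof}
Take lifts of a $p$-basis of $k$, together with the elements $1+z_a$ for a minimal set of generators $z_a$ of $\fm$. By Nakayama's lemma these generate $R/p$ over its subring of $p$th powers, so the Frobenius of $R_\infty/p$ is surjective. The ring $R_\infty$ is local, with maximal ideal $\fm_\infty$ say. Write $p=\sum c_az_a$, choose $b_a\in R_\infty$ with $b_a^p\equiv c_a$ modulo $p$, and put $z_a'=(1+z_a)^{1/p}-1$. Then $(\sum b_az'_a)^p\equiv p$ modulo $p\fm_\infty$.
\end{proof}

Let $P=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$. A \emph{model} is a $p$-torsion free $P$-algebra $A$ such that the completion of $A_\infty$ is perfectoid, and such that for $1\leq a\leq d$ the ring
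\[A^{(a)}=A[x_b^{1/p^\infty}:b\neq a]\]
is a filtered colimit of regular rings. A model is quasisyntomic, since $A\to A_\infty$ is a quasisyntomic cover. If $A$ is a model, so is $A[y^{1/p^\infty}]$.

\begin{lem}\label{lem:model}
A local ring $R$ with a frame $x_1,\dots,x_d$ is a quotient of a model.
\end{lem}

\begin{proof}
We use a version of Kato's relative perfection. Any $r\in R$ is a $p$th power in $R_\infty/p$. Projecting to the summand $R\subset R_\infty$ gives $r=\sum_\alpha x^\alpha r_\alpha^p+pr'$ with $r_\alpha,r'\in R$ and $\alpha\in\{0,\dots,p-1\}^d$. Start with the surjection $B_0=P[T_r:r\in R]\to R$. Obtain the polynomial $P$-algebra $B_{k+1}$ from $B_k$ by replacing each variable $T$ by new variables $T_\alpha,T'$, with
\[T\longmapsto\sum_\alpha x^\alpha T_\alpha^p+pT'.\]
The surjection extends to $\varinjlim B_k$. Let $B$ be the localization of this colimit at the preimage of $\fm$, and let $J$ be the kernel of $B\to R$.

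The ring $B_\infty$ is $p$-torsion free and local, with maximal ideal $\fn$ and residue field $k'$ say. By construction $B_\infty/p$ is a domain with surjective Frobenius. So it is perfect, and the completion of $B_\infty$ is $W(B_\infty/p)$. The second condition on a frame gives $p\in\fn^2+JB_\infty$. Hence some $E\in J$ maps to a generator of $pW(k')$ under $B_\infty\to W(k')$. Adding $T_0^2\in J$ if necessary, we may assume that $E\notin pB$.

Put $A=B/E$. It is $p$-torsion free, and $A_\infty$ has perfectoid completion because $E$ is distinguished in $W(B_\infty/p)$. The ring $B^{(a)}$ is a filtered colimit of regular local rings along local maps. Since $E\notin\fn^2$, the same is true of $A^{(a)}$.
\end{proof}

\subsection{The trace map}\label{sec:trace}
We begin with one variable. Let $\bS_k=\bS[x^{\pm1/p^k}]$ for $0\leq k\leq\infty$. The classes
\[u_k=-x^{1/p^k}\in K_1(\bS_k)=K_1(\pi_0\bS_k)\]
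are compatible under transfer. Let $\tr_k\colon\Sigma\THH(\bS_k)\to\THH(\bS_0)$ be multiplication by $u_k$ followed by the transfer. This is a map of cyclotomic $\THH(\bS_0)$-modules. The composite
\[\Sigma\THH(\bS_k)\longrightarrow\Sigma\THH(\bS_{k+1})\xrightarrow{u_{k+1}}\THH(\bS_{k+1})\xrightarrow{\text{transfer}}\THH(\bS_k)\]
is a map of cyclotomic $\THH(\bS_k)$-modules. It is therefore determined by a class in $\TC_1(\bS_k)$, and that class is $u_k$. So $\tr_{k+1}$ restricts to $\tr_k$ up to homotopy. Fix such homotopies and pass to the colimit. We obtain a fiber sequence of cyclotomic $\THH(\bS_0)$-modules
\begin{equation}\label{eq:Y}
Y\longrightarrow\THH(\bS_\infty)\xrightarrow{\ \tr\ }\Sigma^{-1}\THH(\bS_0),
\end{equation}
which defines $Y$.

Now let $R$ be a $P$-algebra and $J\subset\{1,\dots,d\}$. Take one copy of $Y$ for each variable in $J$ and one copy of $\THH(\bS_\infty)$ for each of the others. Let $Y_J(R)$ be the base change of their tensor product along $\THH(\bS_0)^{\otimes d}\to\THH(R)$. The $Y_J(R)$ form a $d$-cube of cyclotomic $\THH(R)$-modules, with last vertex $Y_\emptyset(R)=\THH(R_\infty)$ and total fiber $\Sigma^{-2d}\THH(R)$.

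Let $\cC$ be the category of $p$-torsion free quasisyntomic $P$-algebras $R$ for which $R_\infty$ is qrsp. It contains all models and all $p$-torsion free qrsp $P$-algebras. Call a functor from $\cC$ to abelian groups \emph{acyclic} if its augmented \v Cech complex is exact for every quasisyntomic cover by a qrsp ring. Below, $Z^?$ denotes any one of $Z$, $Z^{hS^1}$, $Z^{tS^1}$ and $Z^{tC_p}$.

\begin{lem}\label{lem:even}
Let $R\in\cC$.
\begin{enumerate}
\item The groups $\pi_*Y_J(R)$ are $p$-torsion free and lie in even degrees $\geq-2|J|$. The spectra $Y_J(R)^?$ are even, and the functors $\pi_{2j}Y_J(-)^?$ are acyclic.
\item The quasisyntomic cohomology of $R$ with coefficients in $\pi_{2j+2d}\THH(-)^?$ is computed by the following complex, placed in degrees $0,\dots,d$:
\[\bigoplus_{|J|=d}\pi_{2j}Y_J(R)^?\longrightarrow\cdots\longrightarrow\bigoplus_{|J|=1}\pi_{2j}Y_J(R)^?\longrightarrow\pi_{2j}\THH(R_\infty)^?.\]
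\item The natural map $(\pi_{2*}Y_J(R)^{tS^1})/(p,v_1)\to(\pi_{2*}Y_J(R)^{tC_p})/p$ is an isomorphism.
\item If $R$ is a model and $|J|\leq1$, then $\varphi\colon\pi_{2j}Y_J(R)\to\pi_{2j}Y_J(R)^{tC_p}$ is an isomorphism for $j\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Forget the circle action and tensor \eqref{eq:Y} with $\Z$. As we work $p$-adically, the second map becomes
\[\Z[x^{\pm1/p^\infty}]\longrightarrow\Sigma^{-1}\HH(\Z[x^{\pm1}]).\]
It sends $1$ to the generator $\pm\mathrm d\log x$ of $\HH_1$. So $\Z\otimes Y$ has homotopy only in degrees $0$ and $-2$, and both groups are completions of free $\Z[x^{\pm1}]$-modules of at most countable rank.

The ring spectrum $\THH(R)$ is an algebra over $\Z\otimes\THH(\bS_0)^{\otimes d}=\HH(P)$. If $d\geq1$, then $\THH(R_\infty)$ is a countably infinite sum of copies of $P\otimes_{\HH(P)}\THH(R)$. The Postnikov filtration of $\Z\otimes Y$ thus gives $Y_J(R)$ a natural finite filtration whose graded pieces are natural retracts of $\Sigma^{-2b}\THH(R_\infty)$ with $0\leq b\leq|J|$. Now (R1) and (R2) give the claims about $Y_J$. For the other three spectra, the fixed point and Tate spectral sequences degenerate. They give complete filtrations on the homotopy groups whose graded pieces, $\pi_{2a}Y_J$ or $(\pi_{2a}Y_J)/p$, are acyclic.

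(2) By (1) we may assume that $R$ is qrsp. Taking fibers of the cube in one direction gives $\Sigma^{-2}$ of the cube for the remaining variables, to which (1) again applies. So each of these fiber sequences is short exact on $\pi_*(-)^?$. By induction on $d$, the complex is a resolution of $\pi_{2j+2d}\THH(R)^?$.

(3) Write $M_j=\pi_{2j}Y_J^{tS^1}$. The map $M_j\to\pi_{2j}Y_J^{tC_p}$ is surjective by the degeneration in (1), so its kernel $M'_j$ is acyclic. For $R$ qrsp we have $Y_J^{tC_p}=Y_J^{tS^1}/I$, and this is even, so $M'_j=I\otimes M_j$. Then $v_1\colon M_{j-p+1}/p\to M'_j/p$ is an isomorphism by (R4). Both sides are acyclic, so it is an isomorphism on all of $\cC$.

(4) For $J=\emptyset$ this is (R2). For $J=\{a\}$, apply (2) to the ring $R^{(a)}$ with the single variable $x_a$. Together with the case $J=\emptyset$, this identifies the fiber of our map with the fiber of $\varphi\colon\rN^{j+1}\Prism_{R^{(a)}}\to\overline\Prism_{R^{(a)}}\{j+1\}$. Modulo $p$, the first fiber lies in degrees $\leq1$, and the second lies in degrees $\geq3$ by (R5). So both vanish.
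\end{proof}

Include the last term of the complex in (2) and take fibers of $\can-\varphi$. This gives a natural map
\[\tr\colon\Z_p(j)(R_\infty)\longrightarrow\Z_p(j+d)(R)[d],\]
linear over the graded ring $\Z_p(*)(R)$. By (R1) it extends from qrsp rings to all $p$-torsion free quasisyntomic $P$-algebras by descent, and then to all animated $P$-algebras by left Kan extension. Let $F(j)(R)$ be its fiber.

For $R\in\cC$, the complex $F(j)(R)$ is built from the terms with $J\neq\emptyset$. So it lies in degrees $\leq1$, and there is a natural surjection
\begin{equation}\label{eq:generators}
\bigoplus_{|J|=1}\operatorname{coker}\bigl(\can-\varphi\colon\pi_{2j}Y_J(R)^{hS^1}\to\pi_{2j}Y_J(R)^{tS^1}\bigr)\longrightarrow H^1(F(j)(R)).
\end{equation}

\subsection{Surjectivity in top degree}\label{sec:surj}
Give $\bS[y]=\bS[y_1,\dots,y_c]$ the trivial circle action and the Frobenius $y_b\mapsto y_b^p$, so that $\THH(\bS[y])\to\bS[y]$ is a map of cyclotomic rings \cite[Section 11]{BMS2}. The next proof uses fixed points of cyclic bar constructions, as in \cite{HM}.

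\begin{lem}\label{lem:key}
Let $X$ be a cyclotomic $\THH(\bS[y])$-module whose homotopy groups are $p$-torsion free and lie in even degrees $\geq-2$. Assume that $\varphi\colon\pi_{2a}X\to\pi_{2a}X^{tC_p}$ is surjective for $a\geq0$. Let $X'=X\otimes_{\THH(\bS[y])}\bS[y]$. Then for every $j$, the group $\pi_{2j}X'^{tC_p}$ is the sum of the image of $\pi_{2j}X^{tC_p}$, the images of $y_1,\dots,y_c$, and the image of
\[\can-\varphi\colon\pi_{2j}X'^{hS^1}\longrightarrow\pi_{2j}X'^{tC_p}.\]
\end{lem}

\begin{proof}
Filter the bar construction $X'=|X\otimes\THH(\bS[y])^{\otimes\bullet}\otimes\bS[y]|$ by the total $y$-degree of the factors other than $X$. This gives an equivariant increasing filtration with $\Fil_0=X$. The $y_b$ map $\Fil_m$ to $\Fil_{m+1}$, and $\varphi$ maps $\Fil_m$ to $\Fil_{pm}^{tC_p}$. We have
\[\gr_m=\bigoplus_{\alpha\in\mathbb N^c,\ |\alpha|=m}X\otimes T_\alpha,\]
where $T_\alpha$ is the part of degree $\alpha$ of the pointed $S^1$-space $B(S^0,B^{\mathrm{cy}}(\mathbb N^c)_+,\mathbb N^c_+)$. The homology of this space is that of $\Z\otimes_{\HH(\Z[y])}\Z[y]$, a divided power algebra on $c$ classes of degree $2$. So $T_\alpha$ is stably a sphere of dimension $2|\alpha|$. In particular all $\gr_m$ and $\Fil_m$, and $X'$ itself, are even with $p$-torsion free homotopy.

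Each $T_\alpha$ is a finite $C_p$-complex, so $(X\otimes T_\alpha)^{tC_p}\simeq X^{tC_p}\otimes T_\alpha^{C_p}$. The diagonal identifies $B^{\mathrm{cy}}(\mathbb N^c)$ with its $C_p$-fixed points and multiplies degrees by $p$. Hence, if $\alpha=p\alpha'+\alpha''$ with $0\leq\alpha''_b<p$, the diagonal followed by $y^{\alpha''}$ identifies $T_{\alpha'}$ with $T_\alpha^{C_p}$. This has two consequences.
\begin{enumerate}
\item[(a)] If $p\nmid\alpha_b$, then $\pi_{2j}(X\otimes T_\alpha)^{tC_p}$ is in the image of $y_b$.
\item[(b)] The Frobenius $X\otimes T_{\alpha'}\to(X\otimes T_{p\alpha'})^{tC_p}$ is $\varphi_X\otimes T_{\alpha'}$. It is surjective on $\pi_{2j}$ if $|\alpha'|\leq j$.
\end{enumerate}

Let $U$ be the sum in the statement. On $\tau_{\geq2j+2}X'$, the map $\can$ from $\pi_{2j}(-)^{hS^1}$ to $\pi_{2j}(-)^{tC_p}$ is surjective. The map $\varphi$ vanishes on these classes, since it factors through $\pi_{2j}X'$. So $U$ contains the image of $\pi_{2j}(\tau_{\geq2j+2}X')^{tC_p}$. As $\gr_m$ is $(2m-2)$-connective, it remains to show that $U$ contains $\pi_{2j}\Fil_m^{tC_p}$ for $1\leq m\leq j+1$.

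We use induction on $m$, the case $m=0$ being clear. By evenness, classes on $\gr_{m'}$ lift to $\Fil_{m'}$, both for $(-)^{hS^1}$ and for $(-)^{tC_p}$. So it suffices to hit each summand of $\pi_{2j}\gr_m^{tC_p}$ by elements of $U$. If $p\nmid\alpha$, use (a). If $\alpha=p\alpha'$, then $|\alpha'|\leq m-1\leq j$. By (b) the summand is hit by elements $\varphi(z)$ with $z\in\pi_{2j}\Fil_{|\alpha'|}^{hS^1}$. The elements $\can(z)$ come from $\Fil_{m-1}$, so they lie in $U$, and hence so do the $\varphi(z)$.
\end{proof}

An \emph{animated quotient} of $A$ is an animated $A$-algebra $R$ with $A\to\pi_0R$ surjective.

\begin{prop}\label{prop:surj}
Let $R$ be an animated quotient of a model $A$. Let $G(j)$ be either $F(j)$ or the functor $\Z_p(j)((-)_\infty)$. Then $G(j)(R)$ lies in degrees $\leq1$, and $H^1(G(j)(A))\to H^1(G(j)(R))$ is surjective. Moreover each $\rN^a\Prism_R$ lies in degrees $\leq d$.
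\end{prop}

\begin{proof}
The claims are stable under sifted colimits in $R$. The Koszul quotients $A/^L(f_1,\dots,f_c)$ are closed under finite coproducts, so their closure under sifted colimits is closed under all colimits. It contains the free $A$-algebra on a generator of any positive degree. By attaching cells, it contains every animated quotient. So we may assume that $R=A/^L(f_1,\dots,f_c)$.

Let $R_0=A[y_1^{1/p^\infty},\dots,y_c^{1/p^\infty}]/(y_b-f_b)$. Then $R=R_0\otimes^L_{\Z[y^{1/p^\infty}]}\Z$. This is the realization of a bar construction $R_\bullet$ with terms in $\cC$, which gives the bounds on degrees by Lemma \ref{lem:even}. Here $R_1=R_0[w_1^{1/p^\infty},\dots,w_c^{1/p^\infty}]$, and the two face maps send $w^\alpha$ to $y^\alpha$ and to $0$ for $\alpha\neq0$. The group $H^1(G(j)(R))$ is the coequalizer of the maps they induce.

Let $C_j$ be the cokernel of $H^1(G(j)(A))\to H^1(G(j)(R))$ modulo $p$. By derived $p$-completeness it suffices to show that $C_j=0$. The $C_j$ form a graded $\F_p[v_1]$-module that vanishes for $j<-d$, so it is enough to show that $C_*/v_1=0$. By \eqref{eq:generators} and Lemma \ref{lem:even}(3), the degree $j$ part of $C_*/v_1$ is generated by the images of groups $\pi_{2j}Y_J(R_0)^{tC_p}$ with $|J|\leq1$. In it we have killed the classes from $A$, the image of $\can-\varphi$, and the image of the difference of the face maps.

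Put $X=Y_J(A)$, with $y_b$ acting through $f_b$. Since $\THH(\bS[y^{1/p^\infty}])\simeq\bS[y^{1/p^\infty}]$, we have
\[Y_J(R_0)=X'\otimes_{\bS[y]}\bS[y^{1/p^\infty}]=\bigoplus_{\alpha\in(\Z[1/p]\cap[0,1))^c}X'y^\alpha.\]
The difference of the face maps carries $\bigoplus_{\alpha\neq0}X'w^\alpha$ isomorphically onto $\bigoplus_{\alpha\neq0}X'y^\alpha$, and on $X'w_b$ it is multiplication by $y_b$. By Lemma \ref{lem:even}(1) and (4), we may apply Lemma \ref{lem:key} to $X$. It shows that $C_*/v_1=0$.
\end{proof}

\begin{cor}\label{cor:pushout}
The conclusion of Theorem \ref{thm:trace} holds for any map $R\to R'$ of animated quotients of a model.
\end{cor}

\begin{proof}
Since $H^2(F(j)(R))=0$, there is a natural exact sequence
\[H^1(F(j)(R))\longrightarrow H^1(\Z_p(j)(R_\infty))\xrightarrow{\ \tr\ }H^{d+1}(\Z_p(j+d)(R))\longrightarrow0.\]
By Proposition \ref{prop:surj}, the map $R\to R'$ induces surjections on the first two terms.
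\end{proof}

Together with Lemma \ref{lem:model}, this proves Theorem \ref{thm:trace}.

\begin{cor}\label{cor:pi0}
If $S$ is an animated quotient of a $p$-torsion free perfectoid ring, then $H^1(\Z_p(j)(S))\cong H^1(\Z_p(j)(\pi_0S))$ for all $j$.
\end{cor}

\begin{proof}
The ring $\pi_0S$ is obtained from $S$ by attaching cells of dimension $\geq2$. Attaching one such cell to an animated quotient $S_0$ gives the realization of a simplicial animated quotient $S_\bullet$. On $H^1(\Z_p(j)(S_\bullet))$ the degeneracy maps are split injective, and they are surjective by Proposition \ref{prop:surj} with $d=0$. So this simplicial group is constant, and $H^1$ is unchanged.
\end{proof}

\subsection{Computations in the case \texorpdfstring{$d=0$}{d=0}}\label{sec:zero}
Let $S$ be a derived $p$-complete quotient ring of a perfectoid ring, and let $\varpi\in S$ and $e,n,j,t$ be as in Theorem \ref{thm:main}. Put $r=n/e$ and $H(S)=H^1(\Z_p(j)(S))$.

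We say that we are in the \emph{boundary case} if $t\geq1$ and $r=t+\kappa(j)$. In that case let $h=(p-1)/\gcd(j,p-1)$, and otherwise let $h=1$. Then $h$ divides $e$, because $\kappa(j)\in\Z+j/(p^k(p-1))$ for some $k\geq0$. We assume:
\begin{equation}\label{eq:theta}
\text{there is a unit multiple $\vartheta$ of $\varpi^{e/h}$ with $\vartheta^h=-p$.}
\end{equation}
This is automatic when $h=1$. It makes $S$ an algebra over $V=\Z_p[(-p)^{1/h}]$. In the boundary case $\mu_p^{\otimes j}$ is trivial over $V[1/p]$, since $\Q_p(\zeta_p)=\Q_p((-p)^{1/(p-1)})$. So \cite[Theorem 1.8]{BM} gives a class $\beta\in H^0(\F_p(j)(V))$ with $\beta^{p-1}\in\F_p^\times v_1^j$.

\begin{prop}\label{prop:zero}
Reduction modulo $\varpi^n$ induces a surjection $H(S)/p^t\to H(S/\varpi^n)$. Outside the boundary case it is injective. In the boundary case its kernel is contained in the image of
\[H^1(\F_p(0)(S))\xrightarrow{\ \beta\ }H(S)/p\xrightarrow{p^{t-1}}H(S)/p^t.\]
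\end{prop}

\begin{proof}
\emph{Step 1: a perfectoid base.}
There is $\pi\in S^\flat$ such that $\pi^\sharp$ is a unit multiple of $\varpi$. For $e=1$ this is \cite[Lemma 3.9]{BMS1}, and for $e>1$ any $\pi$ with $\pi^\sharp\equiv\varpi$ modulo $p$ will do. Write $\vartheta=w(\pi^\sharp)^{e/h}$ with $w$ a unit. Choose a perfect domain $k_0$ with a surjection onto $S^\flat$ such that $w$ lifts to a unit $\tilde w\in W(k_0)$. The perfection of a large polynomial ring with one variable inverted will do. Regard $\pi$ as a variable and set
\[\bA=W\bigl(k_0[\pi^{1/p^\infty}]^\wedge_\pi\bigr),\qquad\Pi=[\pi]^e,\qquad\cS=\bA/(p+\tilde w^h\Pi).\]
Then $\cS$ is a $p$-torsion free perfectoid $V$-algebra, and it surjects onto $S$ as a $V$-algebra. The powers $\Pi^a$ make sense for $a\in\frac1e\Z[1/p]$. Let $\cS'=\cS/\Pi^r$ and $S'=S\otimes^L_\cS\cS'$. By Proposition \ref{prop:surj}, the group $H(\cS)$ surjects onto $H(S)$, $H(\cS')$ and $H(S')$. By Corollary \ref{cor:pi0}, we have $H(S')=H(S/\varpi^n)$.

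Trivialize the Breuil--Kisin twist over $\cS$. For a suitable unit multiple $\xi$ of $p+\tilde w^h\Pi$, we then have $\rN^{\geq a}\Prism_\cS=\xi^a\bA$ and $I=(\varphi(\xi))$, and the divided Frobenius is $\varphi_a=\varphi/\varphi(\xi)^a$ \cite[Section 6]{BMS2}. Put $\xi_k=\varphi^{-k}(\xi)$.

The ring $D=\Prism_{\cS'}$ has elements $\gamma_k\in\rN^{\geq p^k}D$ with $\gamma_0=\Pi^r$ and $\gamma_{k+1}=\varphi_{p^k}(\gamma_k)$. For an integer $a\geq0$ with base $p$ expansion $\sum a_kp^k$, put $\gamma^{(a)}=\prod\gamma_k^{a_k}$. Modulo any power of $(p,\xi)$, we have
\begin{equation}\label{eq:D}
D=\bA[\gamma_1,\gamma_2,\dots]/\bigl(\gamma_k^p-\varphi^{k+1}(\xi)\gamma_{k+1}\bigr)_{k\geq0},
\end{equation}
and the $\bA$-module $\rN^{\geq i}D$ is generated by the elements $\xi^{\max(i-a,0)}\gamma^{(a)}$. This follows by base change from the description of the prismatic cohomology of $\cS[y^{1/p^\infty}]/y$ in \cite[Section 12.2]{BS}, where $\gamma^{(a)}$ appears, up to a unit, as $y^a/[a]_q!$. That description is stated in the presence of $p$-power roots of unity, but it may be checked after a faithfully flat perfectoid extension of $\cS$.

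\emph{Step 2: an expansion.}
Fix $m\geq1$. The ring $\bA/p^m$ embeds in $(\bA/p^m)[1/\Pi]$, where the $\xi_k$ are units. In the latter ring define
\[z_N=\Pi^r\prod_{k=0}^{N-1}\xi_k^{-\min(j,p^k)},\qquad\text{and put}\qquad\sigma_N=\sum_{k=0}^{N-1}\min(1,j/p^k).\]
The numbers $\sigma_N$ increase strictly to $1+\kappa(j)$. Up to a unit of $\bA$, the element $\xi_k$ equals $\Pi^{1/p^k}(1-b_k\Pi^{1-1/p^k}\cdot p/\Pi)$ with $b_k\in\bA^\times$. Expand the product as a power series in $p/\Pi$. Modulo $\Pi^{1-1/p}$ only the factor $k=0$ affects the coefficients, and it is a geometric series. So for $N\geq1$,
\begin{equation}\label{eq:z}
z_N=\sum_{i=0}^{m-1}c_{N,i}\,p^i\,\Pi^{r-\sigma_N-i}\qquad\text{with }c_{N,i}\in\bA^\times.
\end{equation}
By the definition of $t$, the exponent $r-\sigma_N-i$ is positive for $i<t$. For $i=t$ it decreases to a negative limit as $N\to\infty$. Let $s\geq0$ be the least integer with $p^s\geq j$.

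\emph{Step 3: $p^t$ kills $H(\cS')$, and hence $H(S')$.}
Take $m=t+1$. The group $H(\cS')/p^m$ is a quotient of $\bA/p^m$. Let $\fa$ be the largest ideal of $\bA/p^m$ that maps to zero in it. It suffices to show that $p^t\in\fa$, for then $p^tH(\cS')$ is $p$-divisible and derived $p$-complete.

Put $\Xi_N=(\xi_0\cdots\xi_{N-1})^j$. The elements $a$ and $\xi^j\varphi^{-1}(a)$ of $\bA$ have the same class in $H(\cS)$. As $\varphi$ is bijective on $\bA$, it follows that
\begin{equation}\label{eq:ideal}
a\in\fa\iff\Xi_N\varphi^{-N}(a)\in\fa.
\end{equation}
For $0\leq k\leq s$, let
\[\ell_k=\gamma_k\prod_{l=k}^{s-1}\xi_{l-k}^{\,j-p^l}\in\rN^{\geq j}D.\]
Then $\varphi_j(\ell_k)=\ell_{k+1}$ for $k<s$, and $\ell_s=\gamma_s$. For $k\geq s$ we have $\gamma_k\in\rN^{\geq j}D$ and $\varphi_j(\gamma_k\bA)\subset\gamma_{k+1}\bA$. So every element of $\ell_0\bA$ has the same class as an element of $\gamma_k\bA\subset\rN^{\geq p^k}D$, for $k$ as large as we like. By (R3) we get $\ell_0\in\fa$.

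The element $\ell_0\in\bA/p^m$ becomes a unit when $\Pi$ is inverted, so $\Pi^C\in\fa$ for some integer $C$. By \eqref{eq:ideal}, we have $\Xi_N\Pi^{C/p^N}\in\fa$. Choose $N\geq s$ so large that $\epsilon=\sigma_N+t-r$ is at least $C/p^N$. Then $\Xi_N\Pi^\epsilon\in\fa$. Since $\ell_0=\Xi_Nz_N$, formula \eqref{eq:z} gives
\[\Pi^\epsilon\ell_0\equiv c_{N,t}\,p^t\,\Xi_N\pmod{\Xi_N\Pi^\epsilon}.\]
Hence $p^t\Xi_N\in\fa$, and $p^t\in\fa$ by \eqref{eq:ideal}. This gives the surjection in the statement.

\emph{Step 4: a retraction.}
We may now assume $t\geq1$. Take $m=t$. By \eqref{eq:z}, all $z_N$ lie in $\bA/p^t$. The elements $g_N=\varphi^N(z_N)$ satisfy $g_0=\Pi^r$ and
\begin{equation}\label{eq:g}
g_N=\xi^{\min(j,p^N)}\varphi^{-1}(g_{N+1})\quad(N\geq0),\qquad g_N^p=\varphi^{N+1}(\xi)g_{N+1}\quad(N<s).
\end{equation}
The ring $\bA/(p^t,g_s)$ is killed by a power of $\Pi$. So by \eqref{eq:D} there is an $\bA$-algebra map
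\[\rho\colon D\longrightarrow\bA/(p^t,g_s),\qquad\rho(\gamma_k)=g_k\ \ (k\leq s),\qquad\rho(\gamma_k)=0\ \ (k\geq s).\]

The complexes $\rN^{\geq a}\Prism_S$ lie in degrees $\leq0$, because $S$ is an iterated sifted colimit of qrsp $\cS$-algebras, as in the proof of Proposition \ref{prop:surj}. Put $M^a=H^0(\rN^{\geq a}\Prism_S/p^t)$ for $a\in\Z$, and $M=M^0$. Thus $H(S)/p^t$ is the cokernel of $\can-\varphi_j\colon M^j\to M$. By the K\"unneth formula, $\rN^{\geq\bullet}\Prism_{S'}$ is the $(p,\xi)$-completed filtered tensor product of $\rN^{\geq\bullet}\Prism_S$ and $\rN^{\geq\bullet}D$ over $\xi^\bullet\bA$. Hence $\rho$ extends to an $M$-linear map $H^0(\Prism_{S'}/p^t)\to M/g_sM$. Moreover, modulo any power of $\Pi$, the group $H^0(\rN^{\geq j}\Prism_{S'}/p^t)$ is generated by the elements $y\gamma^{(a)}$ with $y\in M^{j-a}$. We have
\[(\can-\varphi_j)(y\gamma^{(a)})=\can(y)\gamma^{(a)}-\varphi_{j-a}(y)\gamma^{(pa)}.\]
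If $a\geq p^s$, then $\rho$ kills this element. If $a<p^s$, put $g'=\prod g_{k+1}^{a_k}$. Then $\prod g_k^{a_k}=\xi^a\varphi^{-1}(g')$ by \eqref{eq:g}. So $\rho$ sends the element to the image under $\can-\varphi_j$ of $y\cdot\xi^a\varphi^{-1}(g')\in M^j$.

It follows that an element of $M$ whose class dies in $H(S')$ lies in $g_sM+(\can-\varphi_j)M^j$. That is, the kernel of $H(S)/p^t\to H(S')$ is contained in the image of $g_sM$.

\emph{Step 5: the image of $g_sM$.}
For $N\geq s$ and $y\in M$, the elements $g_Ny$ and $g_{N+1}\varphi(y)$ have the same class, by \eqref{eq:g}. So the kernel is contained in the image of $g_NM$ for every $N\geq s$. Apply $\varphi^N$ to \eqref{eq:z}. The exponent of $\Pi$ in the $i$th term becomes
\[p^N(r-\sigma_N-i)=p^N\bigl(r-\kappa(j)-1-i\bigr)+\frac{pj}{p-1}.\]
This tends to infinity with $N$, unless we are in the boundary case and $i=t-1$. By (R3), the subgroup $\Pi^CM$ maps to zero in $H(S)/p^t$ for large $C$. So the kernel vanishes outside the boundary case.

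In the boundary case the kernel is contained in the image of $p^{t-1}\Pi^{pj/(p-1)}M$. By (R4), the element $\beta^{p-1}\in\bA/p$ is a unit multiple of $\Pi^{pj}$. Since $k_0$ is a domain, the $\pi$-adic order is a valuation on $\bA/p$. So $\beta$ is a unit multiple of $\Pi^{pj/(p-1)}$, which finishes the proof.
\end{proof}

\subsection{Computation of \texorpdfstring{$H^{d+1}(\Z_p(j+d)(R/\varpi^n))$}{the top cohomology}}\label{sec:final}
The next lemma removes the boundary term for noetherian rings. The extra variable $y$ will let us pass from local to global.

\begin{lem}\label{lem:nu}
Let $R$ be a noetherian local ring with a frame $x_1,\dots,x_d$. If $p\neq0$ in $R$, then $H^{d+1}(\F_p(d)(R[y^{1/p^\infty}]))=0$.
\end{lem}

\begin{proof}
The $x_a$ generate $R/p$ over its $p$th powers, as we saw in Lemma \ref{lem:model}. We claim that $[k(\fq):k(\fq)^p]<p^d$ for every prime $\fq\ni p$. Otherwise the $x_a$ form a $p$-basis of $k(\fq)$, so $k(\fq)_\infty$ is a field and $\fq R_\infty$ is prime. Every element of $\fq R_\infty$ is then congruent modulo $p$ to the $p$th power of an element of $\fq R_\infty$, and $p$ is a unit multiple of such a power. Hence $\fq R_\infty=\fq^2R_\infty$. By faithful flatness and Nakayama's lemma $\fq=0$, which contradicts $p\neq0$.

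By (R6) it suffices to show that $\tilde\nu^d(B[y^{1/p^\infty}])=0$ for every quotient $B$ of $R/p$. We use noetherian induction, and may assume that $B$ is reduced and nonzero. The finite module $\Omega^d_B$ vanishes at the generic points by the claim, so it is killed by a nonzerodivisor $g$. Passing from $B$ to $B/g^p$ changes neither $\Omega^d$ nor $\mathrm d\Omega^{d-1}$, also after adjoining $y^{1/p^\infty}$. So it does not change $\tilde\nu^d$, and the induction hypothesis applies.
\end{proof}

\begin{prop}\label{prop:local}
Let $R$ be a local ring with a frame $x_1,\dots,x_d$ and an element $\varpi$ as in Theorem \ref{thm:main}, satisfying \eqref{eq:theta}. Put $\tilde R=R[y^{1/p^\infty}]$. Then reduction induces a surjection
\[H^{d+1}(\Z_p(j+d)(\tilde R))/p^t\longrightarrow H^{d+1}(\Z_p(j+d)(\tilde R/\varpi^n)).\]
It is injective outside the boundary case, and also whenever $R$ is noetherian.
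\end{prop}

\begin{proof}
The ring $\tilde R$ is a quotient of a model, so Corollary \ref{cor:pushout} applies to $\tilde R\to\tilde R/\varpi^n$. Let $S$ be $\pi_0$ of the derived completion of $\tilde R_\infty$. By Corollary \ref{cor:pi0}, the left side of the pushout square is $H(S)\to H(S/\varpi^n)$. So Proposition \ref{prop:zero} gives the surjection, and shows that it is injective outside the boundary case.

In the boundary case the kernel is contained in $p^{t-1}\beta\cdot H^{d+1}(\F_p(d)(\tilde R))$, because the trace is linear over $\Z_p(*)(\tilde R)$. If $R$ is noetherian and $p\neq0$ in $R$, this vanishes by Lemma \ref{lem:nu}. If $p=0$ in $R$, then $H^{d+1}(\Z_p(j+d)(\tilde R))$ is itself zero, by the surjection for $\varpi=p$ and $n=e=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $i=j+d$. By (R1), the formation of $\rN^a\Prism_R/p$ commutes with localization. So these complexes lie in degrees $\leq d$, by Lemma \ref{lem:model} and Proposition \ref{prop:surj}. By (R3), $\Z_p(i)(R)$ lies in degrees $\leq d+1$.

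The extension $R\to R[v]/(v^h+u)$ is finite \'etale of degree prime to $p$. It preserves the hypotheses, and on syntomic cohomology it induces the inclusion of a direct summand, compatibly with reduction modulo $\varpi^n$. Taking $\vartheta=v\varpi^{e/h}$, we may therefore assume \eqref{eq:theta}.

Fix $m\geq1$ and choose $L$ large as in (R3). Put
\[\mathsf N(R)=H^d\bigl((\rN^{\geq i}\Prism_R\{i\}/\rN^{\geq L})/p^m\bigr),\qquad\mathsf M(R)=H^d\bigl((\Prism_R\{i\}/\rN^{\geq L})/p^m\bigr).\]
Then $H^{d+1}(\Z_p(i)(R))/p^m$ is the cokernel of $\can-\varphi\colon\mathsf N(R)\to\mathsf M(R)$.

Both groups are naturally modules over $W_l(R/p)$ for large $l$, with $\can$ linear and $\varphi$ Frobenius semilinear. Indeed, when $R$ is $p$-torsion free and qrsp, the kernel of $\Lambda=\Prism_R/(p^m,\rN^{\geq L})\to R/p$ is nilpotent of bounded order. So the last ghost map $W_l(\Lambda)\to\Lambda$ factors through $W_l(R/p)$, and by naturality this factorization commutes with Frobenius. The general case follows by descent and left Kan extension. On the Nygaard graded pieces, a Teichm\"uller element $[g]$ acts by a power of $g$. So passing from $R$ to $R[1/g]$ inverts $[g]$ on $\mathsf N(R)$ and $\mathsf M(R)$.

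Since $\THH(R[y^{1/p^\infty}])=\THH(R)\otimes\bS[y^{1/p^\infty}]$, we have $\mathsf M(R[y^{1/p^\infty}])=\bigoplus_a\mathsf M(R)y^a$, and likewise for $\mathsf N$, with $\varphi(y^a)=y^{pa}$. Therefore
\[Q(R)=\operatorname{coker}\Bigl(\can-\varphi\colon\bigoplus_{k\in\Z}\mathsf N(R)y^{p^k}\longrightarrow\bigoplus_{k\in\Z}\mathsf M(R)y^{p^k}\Bigr)\]
is a natural direct summand of $H^{d+1}(\Z_p(i)(R[y^{1/p^\infty}]))/p^m$. Its coinvariants under the shift $k\mapsto k+1$ are $H^{d+1}(\Z_p(i)(R))/p^m$.

We claim that $Q(R)\to\prod_{\fm\ni p}Q(R_\fm)$ is injective. Write $Q(R)=\varinjlim_bQ_b(R)$, where $Q_b$ is defined using only the summands with $k\geq-b$. Let $W_l(R/p)$ act on the $k$th summands through the $(k+b)$th power of Frobenius. Then $\can-\varphi$ is linear, so $Q_b(R)$ is a $W_l(R/p)$-module whose formation commutes with localization. An element of $Q_b(R)$ killed by $[g]$ is still killed by $[g]$ in $Q_{b+1}(R)$. Suppose that an element of $Q(R)$ dies in every $Q(R_\fm)$. By quasicompactness it has a representative in some $Q_b(R)$ that is killed by $[g_1],\dots,[g_c]$, where the $g_a$ generate the unit ideal of $R/p$. So it is zero. The same argument applies to the cokernel of $Q(R)\to Q(R/\varpi^n)$.

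Now apply Proposition \ref{prop:local} to the rings $R_\fm$. We find that $Q(R)\to Q(R/\varpi^n)$ is surjective and that $p^t$ kills its target, for every $m$. Under either hypothesis in the last sentence of the theorem, the map is also injective for $m=t$ when $t\geq1$. Taking coinvariants gives the same three statements for $H^{d+1}(\Z_p(i)(-))/p^m$. The theorem follows by derived $p$-completeness.
\end{proof}

\end{document}
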